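\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]

\newcommand{\ba}{\backslash}
\newcommand{\cl}{{\rm cl}}
\newcommand{\thc}{$3$-connected}
\newcommand{\ifc}{internally $4$-connected}
\newcommand{\sfc}{sequentially $4$-connected}
\newcommand{\ffsc}{$(4,4,S)$-connected}

\begin{document}

\title[Rings, zippers, and splitter theorems]{Rings, Zippers, and Splitter Theorems for Internally $4$-connected Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an \ifc\ binary matroid with an \ifc\ minor $N$. Chun and Oxley showed that, when $M$ has a certain bowtie, an \ifc\ proper minor with an $N$-minor can be obtained by removing at most three elements or by trimming a special substructure. We reduce three to two, which is best possible, and we require only that $N$ be simple and cosimple with no $4$-element fan. The key step is a splitter theorem for all \ifc\ matroids, representable or not, in the case that $M$ and $N$ have the same rank. We also show that, over every field other than $GF(2)$, both the theorem of Chun and Oxley and the binary splitter theorem of Chun, Mayhew, and Oxley fail: one may be forced to lower both the rank and the corank by arbitrarily large amounts.
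\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

By Seymour's Splitter Theorem \cite{seymour}, a \thc\ matroid that is not a wheel or a whirl, and that has a \thc\ proper minor $N$, has an element whose removal retains both $3$-connectivity and an $N$-minor. For internal $4$-connectivity, Johnson and Thomas \cite{jt} showed that there is no bound on the number of elements one may need to remove, even in graphs. Geelen and Zhou \cite{gz} and Zhou \cite{zhou} recovered a bound for binary matroids by relaxing the connectivity of the intermediate minors. Chun, Mayhew, and Oxley instead kept the connectivity and allowed a short list of unbounded moves. This paper sharpens one of the main steps in their work and examines how much of it survives for non-binary matroids.

Our terminology follows \cite{oxley}. A \thc\ matroid is {\it \ifc} if each of its $3$-separations has a side with three elements. A {\it $4$-fan} is a sequence $(x,p,q,d)$ of distinct elements such that $\{x,p,q\}$ is a triangle and $\{p,q,d\}$ is a triad. A \thc\ matroid is {\it \ffsc} if each of its $3$-separations has a side that is a triangle, a triad, or a $4$-fan. A {\it bowtie} $(T,T',D)$ consists of disjoint triangles $T$ and $T'$ and a $4$-cocircuit $D\subseteq T\cup T'$. Our starting point is \cite[Theorem~1.3]{coVI}.

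\begin{theorem}[Chun and Oxley]
\label{old}
Let $M$ and $N$ be \ifc\ binary matroids with $|E(M)|\ge 13$ and $|E(N)|\ge 7$. Let $(\{x_0,y_0,z_0\},\{x_1,y_1,z_1\},\{y_0,z_0,x_1,y_1\})$ be a bowtie of $M$ such that $M\ba z_0$ is \ffsc, $M\ba z_1$ is not, and $M\ba z_0,z_1$ has an $N$-minor. Then an \ifc\ proper minor of $M$ with an $N$-minor can be obtained by removing at most three elements; by trimming an open rotor chain, a ladder structure, or a ring of bowties; or by an enhanced-ladder move.
\end{theorem}

The project was completed in \cite{coVII,cmoVIII,cmoIX}. The final theorem \cite{cmoIX} assumes no bowtie. It still allows the removal of three elements, and it adds two four-element moves, a mixed ladder move, and some exceptional pairs $(M,N)$. In each of its outcomes, either the rank or the corank changes by a bounded amount. For matroids that need not be binary, there are chain theorems for weaker forms of $4$-connectivity, such as \cite{gzw}, but we know of no splitter theorem for internal $4$-connectivity.

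Two structures will suffice here. A {\it ring} is a cyclic sequence of at least three disjoint triangles $\{a_i,b_i,c_i\}$ such that, for each $i$, either $\{b_{i-1},c_{i-1},a_i,b_i\}$ or $\{b_{i-1},c_{i-1},a_i,b_i,c_i\}$ is a cocircuit. To {\it trim} the ring is to delete every $c_i$. Only the first kind of cocircuit can occur in a binary matroid, where a ring is a {\it ring of bowties} in the sense of \cite{coVI}.

Now let $X$ be coindependent in $M$, and let $S$ be a triad of $M\ba X$. An element $x$ of $X$ {\it blocks} $S$ if it is spanned by neither $S$ nor $E(M\ba X)-S$. Let $B(S)$ be the set of elements of $X$ that block $S$. An ordering $(x_1,\dots,x_n)$ of $X$ is a {\it zipper} if $M\ba X$ has triads $R_1,\dots,R_{n-1}$ and $L_2,\dots,L_n$, and there are integers $h$ and $k$ in $\{1,2,3\}$ with $h+k\le n$, such that
\begin{itemize}
\item[(a)] each of $R_i$ and $L_i$, when defined, spans $x_i$;
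\item[(b)] $B(L_{h+1})=\{x_1,x_h\}$ and $B(R_{n-k})=\{x_{n-k+1},x_n\}$; and
\item[(c)] in all other cases, $B(L_i)=\{x_{i-1}\}$ and $B(R_i)=\{x_{i+1}\}$.
\end{itemize}
To {\it trim} the zipper is to delete $X$. Lemma~\ref{shape} shows that a zipper consists of alternate spokes in a segment of a biwheel or of the diagonals in a segment of a ladder. Zippers thus give a single description of the open rotor chains, ladder structures, and enhanced quartic ladders in Theorem~\ref{old}.

Call a matroid {\it fan-free} if it is simple and cosimple and has no $4$-fan. Every \ifc\ binary matroid with at least seven elements is fan-free, but a fan-free matroid need not even be connected. Our main result follows.

\begin{theorem}
\label{main}
Let $M$ be an \ifc\ binary matroid with $|E(M)|\ge 13$, and let $N$ be fan-free. Let $(\{x_0,y_0,z_0\},\{x_1,y_1,z_1\},\{y_0,z_0,x_1,y_1\})$ be a bowtie of $M$ such that $M\ba z_1$ has an $N$-minor and is not \ffsc. Then $M$ has an \ifc\ proper minor $M'$ with an $N$-minor such that
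\begin{itemize}
\item[(i)] $M'$ is $M\ba e$ or $M\ba e/f$ for some elements $e$ and $f$; or
\item[(ii)] $M'$ is obtained by trimming a ring of bowties or a zipper; or
\item[(iii)] $M'$ is $M\ba e,e'/f$ for some elements $e$, $e'$, and $f$, and neither $M\ba y_0$ nor $M\ba z_0$ is \ffsc.
\end{itemize}
\end{theorem}

The hypotheses of Theorem~\ref{old} exclude (iii), so three can be replaced by two in that theorem. Examples in Section~\ref{pomt} show that two cannot be replaced by one and that (iii) is needed in general. The proof rests on the next theorem, which assumes neither representability nor a bowtie.

\begin{theorem}
\label{span}
Let $M$ and $N$ be \ifc\ matroids such that $N$ is a proper restriction of $M$, $r(N)=r(M)$, and $|E(N)|\ge 9$. Then, by deleting one element, trimming a ring, or trimming a zipper, one can obtain from $M$ an \ifc\ matroid that has $N$ as a restriction.
\end{theorem}

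By duality, this also covers minors with the same corank as $M$. One would most like to remove the word ``binary'' from Theorem~\ref{old} and from the theorem of \cite{cmoIX}. This cannot be done over any other field.

\begin{theorem}
\label{counter}
Let $\mathbb F$ be a field other than $GF(2)$, and let $g\ge 1$. There are \ifc\ $\mathbb F$-representable matroids $M$ and $N$ such that
\begin{itemize}
\item[(i)] apart from being binary, $M$ and $N$ satisfy the hypotheses of Theorem~\ref{old};
\item[(ii)] every \ifc\ proper minor of $M$ with an $N$-minor is isomorphic to $N$; and
\item[(iii)] $r(M)-r(N)=g$ and $r^*(M)-r^*(N)=8g$.
\end{itemize}
\end{theorem}

A splitter theorem for all \ifc\ matroids must therefore allow unboundedly many deletions together with unboundedly many contractions in a single step. We do not determine which such steps are needed.

\section{Preliminaries}
\label{prelim}

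We write $N\preceq M$ when $M$ has an $N$-minor. For $Z\subseteq E=E(M)$, let
$$\lambda(Z)=r(Z)+r(E-Z)-r(M)=r(Z)+r^*(Z)-|Z|.$$
The set $Z$ is {\it $3$-separating} if $\lambda(Z)\le 2$. For $e\notin Z$, we have $\lambda(Z\cup e)\le\lambda(Z)$ if and only if $e\in\cl(Z)\cup\cl^*(Z)$. Also, $e\in\cl(Z)$ if and only if $e\notin\cl^*(E-Z-e)$.

A $4$-element set is $3$-separating if it has rank or corank at most two, or if it contains both a circuit and a cocircuit. An \ifc\ matroid with at least eight elements has no such set. In particular, it has no $4$-point line, no two of its triads share two elements, and none of its triangles meets a triad.

\begin{lemma}
\label{tri}
If $M$ is \ifc, $|E(M)|\ge 8$, and $e$ is in a triangle, then $M\ba e$ is \thc.
\end{lemma}

\begin{proof}
Certainly $M\ba e$ is connected. Let $V$ be the smaller side of a $2$-separation of it. Then $V\cup e$ is $3$-separating in $M$, so $|V|=2$. Thus $V\cup e$ is a triad that meets a triangle; a contradiction.
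\end{proof}

A set is {\it sequential} if it has an ordering whose initial segments are all $3$-separating. A \thc\ matroid is {\it \sfc} if each of its $3$-separations has a sequential side. Suppose that a \thc\ binary matroid has a $3$-separation whose sides have at least four elements, one side being sequential. The first three elements of that side form a triangle or a triad, and the fourth is in their closure or coclosure. By orthogonality, these four elements form a $4$-fan. Hence {\it a \sfc\ binary matroid with no $4$-fan is \ifc.}

A {\it cycle} of a binary matroid is a disjoint union of circuits, and a {\it cocycle} is a disjoint union of cocircuits. We use the following fact and its dual without comment. If $\{e,f\}$ is a cycle of $H$, then $H\ba e\cong H\ba f$, and every simple minor of $H$ is isomorphic to a minor of $H\ba e$.

\section{Outline of the proof}
\label{outline}

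The bowtie in Theorem~\ref{main} lies in a quasi rotor. Section~\ref{qr} provides a small move when one of certain contractions in this quasi rotor retains an $N$-minor. When none does, we keep deleting ends of $4$-fans for as long as we can. Section~\ref{pomt} shows that this process ends at an \ifc\ spanning restriction with an $N$-minor. The way that the inability to contract is passed from one fan to the next comes from \cite[Lemma~5.7]{coVI}. The difference is that we do not track the shape of the deleted set.

That shape is recovered in Section~\ref{rz}, which proves Theorem~\ref{span}. There we work upwards from the smaller matroid. Each added element creates $3$-separations, which other added elements must destroy. This viewpoint is that of the addition extensions of Johnson and Thomas \cite{jt}, and our notion of blocking is the one-element case of a blocking sequence \cite{ggk}. The new observation is that, if $y$ destroys a separation created by $x$, then $x$ destroys all but at most one of those created by $y$. Section~\ref{fields} proves Theorem~\ref{counter}.

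\section{Results for fans and quasi rotors}
\label{qr}

Our first lemma is a version of \cite[Lemma~4.1]{coVI} for fan-free matroids.

\begin{lemma}
\label{fanminor}
Let $H$ be a binary matroid with a fan-free minor $N$. Let $x,p,q,d$ be distinct elements such that $\{x,p,q\}$ is a cycle and $\{p,q,d\}$ is a cocycle. Then $N\preceq H\ba x$ or $N\preceq H/d$.
\end{lemma}

\begin{proof}
If $N\preceq H/p$ or $N\preceq H/q$, then $N\preceq H\ba x$. Dually, if $N\preceq H\ba p$ or $N\preceq H\ba q$, then $N\preceq H/d$. If $N\preceq H/x$, then $N\preceq H\ba p$; and if $N\preceq H\ba d$, then $N\preceq H/p$. In the only remaining case, all four elements belong to $N$, where they form a $4$-fan; a contradiction.
\end{proof}

\begin{lemma}
\label{fanend}
Let $(x,p,q,d)$ be a $4$-fan in a \sfc\ binary matroid $H$. If $x$ is in no triad, then $H\ba x$ is \sfc.
\end{lemma}

\begin{proof}
The matroid $H\ba x$ is connected, simple, and cosimple, and it has $S=\{p,q,d\}$ as a triad. Let $(U,V)$ partition its ground set, where $|U\cap S|\ge 2$. Then
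$$\lambda_H(U\cup S\cup x)\le\lambda_{H\ba x}(U\cup S)\le \lambda_{H\ba x}(U).$$
If $(U,V)$ is a $2$-separation, then $|V|\ge 3$, so $(U\cup S\cup x,V-S)$ is a $2$-separation of $H$. Hence $H\ba x$ is \thc.

Now let $(U,V)$ be a $3$-separation with $|V|\ge 4$. Then $V-S$ or $U\cup S\cup x$ is sequential in $H$, so $V-S$ or $U\cup S$ is sequential in $H\ba x$. In the first case, $V$ is sequential. In the second, each initial segment $A$ of the ordering of $U\cup S$ satisfies $\lambda(A\cap U)\le\lambda(A)+\lambda(U)-\lambda(A\cup U)\le 2$, so $U$ is sequential.
\end{proof}

A {\it quasi rotor} consists of nine distinct elements $1,2,\dots,9$ such that $\{1,2,3\}$, $\{4,5,6\}$, $\{7,8,9\}$, and $\{3,5,7\}$ are triangles, while $D_0=\{2,3,4,5\}$ and $D_1=\{5,6,7,8\}$ are cocircuits. It has the symmetry $i\mapsto 10-i$. The next lemma is a variant of \cite[Lemma~4.3]{coVI}.

\begin{lemma}
\label{bowtie}
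Let $(T,T',D)$ be a bowtie in an \ifc\ binary matroid $M$ with $|E(M)|\ge 13$, and let $T'-D=\{z\}$. Then $M\ba z$ is \sfc. If $M\ba z$ is not \ifc, then $M$ has a cocircuit $\{z,s,p,q\}$, with $s\in T'$ and $p,q\notin T\cup T'$, such that
\begin{itemize}
\item[(a)] $\{p,q\}$ is contained in a triangle; or
\item[(b)] $\{t,s,p\}$ is a triangle for some $t$ in $T\cap D$.
\end{itemize}
If $M\ba z$ is not \ffsc, then $M$ has a quasi rotor in which $T=\{1,2,3\}$, $T'=\{4,5,6\}$, and $z=6$.
\end{lemma}

\begin{proof}
By Lemma~\ref{tri}, $M\ba z$ is \thc. Let $(U,V)$ be a $3$-separation of it with $|U|,|V|\ge 4$ and $|U\cap T|\ge 2$. Neither side spans $z$, so $V$ contains exactly one element $s$ of $T'-z$. Let $V_1=V-T$ and $V_0=V_1-s$. The triangle $T$ and the cocircuit $D$ show, in turn, that $V_1$ and $V_0$ are $3$-separating in $M\ba z$. The complement of $V_0$ spans $z$, so $V_0$ is $3$-separating in $M$. Thus $V_0$ is a pair, a triangle, or a triad.

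The cocircuit $D$ implies that $s\notin\cl(V_0)$. Hence $M\ba z$ has a cocircuit that contains $s$ and is contained in $V_1$. If $V_0$ is a triad, its symmetric difference with this cocircuit has at most two elements, which is impossible. Thus $V_0$ is a pair or a triangle, and the cocircuit is a triad $\{s,p,q\}$. As $s$ is in a triangle of $M$, the set $\{z,s,p,q\}$ is a cocircuit of $M$.

If $V=V_1$, then $V$ is a $4$-fan and (a) holds. Otherwise $V=V_1\cup t$, where $t\in T$. As $t\in\cl(U)$, it follows that $t\in\cl(V_1)$. The set $\{s,p,q\}$ spans $V_1$, so, by orthogonality, $t$ forms a triangle with two of its elements. If this triangle is $\{t,p,q\}$, then $V$ is a $4$-fan and (a) holds. If not, we may assume that it is $\{t,s,p\}$. Then $t\in D$ by orthogonality, and (b) holds. In this case, either $V$ is a $4$-fan, or $V_0$ is a triangle and we obtain the required quasi rotor by taking $(3,5,7,8)=(t,s,p,q)$. In every case, $V$ is sequential.
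\end{proof}

The following is \cite[Theorem~6.1]{chain}; see also \cite[Theorem~4.4]{coVI}.

\begin{theorem}
\label{rotor}
Let $M$ be an \ifc\ binary matroid with a quasi rotor and at least thirteen elements. Then one of $M\ba 1$, $M\ba 9$, $M\ba 1/2$, $M\ba 9/8$, and $M\ba 3,4/5$ is \ifc.
\end{theorem}

We also need a one-sided form of this result.

\begin{lemma}
\label{oneside}
Under the hypotheses of Theorem~\ref{rotor}, suppose that no triangle contains $\{2,4\}$. Then $M\ba 1$ or $M\ba 1/2$ is \ifc.
\end{lemma}

\begin{proof}
Let $Q=\{1,\dots,9\}$. Then $r(Q)\le 5$. No cocircuit contained in $Q$ contains $1$, otherwise $r^*(Q)\le 6$ and $\lambda(Q)\le 2$.

Assume that $M\ba 1$ is not \ifc, and apply Lemma~\ref{bowtie} with $z=1$ to get a cocircuit $D'=\{1,s,p,q\}$. As $D'\not\subseteq Q$, orthogonality implies that $D'$ avoids $\{7,8,9\}$, and then that $s=2$. A triangle containing $\{2,5\}$ would have its third element in both $D_1$ and $D'$, which are disjoint. Hence, by orthogonality with $D_0$, the only triangle containing $2$ is $\{1,2,3\}$. Thus (a) of Lemma~\ref{bowtie} holds, so $M\ba 1$ has a $4$-fan $(x,p,q,2)$. By the dual of Lemma~\ref{fanend}, $M\ba 1/2$ is \sfc.

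Suppose that $M\ba 1/2$ has a $4$-fan with triad $S$. If $S\cup 1$ is a cocircuit of $M$, then, by orthogonality, it contains $3$, so it contains $5$ or $7$, and so it is contained in $Q$. Thus $S$ is a triad of $M$. Therefore $S$ meets no triangle of $M$. It follows that $S$ avoids $D_0\cup D'$, and that the triangle of the fan comes from a circuit $\{2,u,v,w\}$ of $M$ with $v,w\in S$. By orthogonality, $u\in D_0\cap D'=\{2\}$; a contradiction. Hence $M\ba 1/2$ is \ifc.
\end{proof}

\section{Rings and zippers}
\label{rz}

Throughout this section, $M$ and $N=M\ba X$ are \ifc\ matroids of the same rank, and $|E(N)|\ge 9$. A {\it host} of an element $x$ of $X$ is a triad $S$ of $N$ that spans $x$. As $S$ is independent, $S\cup x$ contains a unique circuit. We write it as $P(x,S)\cup x$, where $P(x,S)\subseteq S$ and $|P(x,S)|\ge 2$. A subset $Y$ of $X$ is {\it stable} if every host of every member of $Y$ is blocked by some member of $Y$.

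\begin{lemma}
\label{stable}
For $Y\subseteq X$, the matroid $M|(E(N)\cup Y)$ is \ifc\ if and only if $Y$ is stable.
\end{lemma}

\begin{proof}
Let $H=M|(E(N)\cup Y)$. This is simple and has a \thc\ spanning restriction, so it is \thc. Suppose that a host $S$ of a member of $Y$ is blocked by no member of $Y$. Then $S\cup(Y\cap\cl(S))$ has rank three and at least four elements, and its complement lies in a hyperplane. Thus $H$ is not \ifc.

Conversely, let $(U,V)$ be a $3$-separation of $H$ with $|U|,|V|\ge 4$. As $N$ is \ifc, we may assume that $S=U\cap E(N)$ has at most three elements. Since $M$ has no $4$-point line, $r(U)\ge 3$, so $V$ is not spanning. Hence $S$ is a triad of $N$, and $r(U)=3$. Thus $U\subseteq\cl(S)$ and $V\subseteq\cl(E(N)-S)$. Then $S$ is a host of an element of $U\cap Y$, and no member of $Y$ blocks it.
\end{proof}

\begin{lemma}
\label{host}
Let $S$ be a host of $x$.
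\begin{itemize}
\item[(i)] Every other host of $x$ is disjoint from $S$.
\item[(ii)] A triad $S'$ of $N$ with $S'\ne S$ is blocked by $x$ if and only if it meets $P(x,S)$.
\item[(iii)] Suppose that $y$ blocks $S$, and let $S'$ be a host of $y$. Then $S\cap S'$ consists of one element $s$, and $s\in P(y,S')$. If $x$ does not block $S'$, then $P(x,S)=S-s$ and $x$ blocks every other host of $y$.
\item[(iv)] Suppose that $u$ and $v$ block $S$. Let $R$ and $L$ be hosts of $u$ and $v$, respectively, neither of which is blocked by $x$. Then $R=L$, or $u$ blocks $L$ and $v$ blocks $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Distinct triads $S$ and $S'$ of $N$ share at most one element. If they share an element and both span $x$, then $r(S\cup S')\le 4$ and $r_N^*(S\cup S')\le 3$. Thus $\lambda_N(S\cup S')\le 2$, which is impossible as $|E(N)|\ge 9$. This proves (i).

If $P(x,S)$ avoids $S'$, then $x\in\cl(E(N)-S')$. Otherwise $P(x,S)$ has exactly one element outside this hyperplane, so $x$ is outside it too. Moreover, $x\notin\cl(S')$ by (i). This proves (ii).

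In (iii), we have $S'\ne S$, so the first assertion follows from (ii). If $x$ does not block $S'$, then $s\notin P(x,S)$, so $P(x,S)=S-s$. Every other host of $y$ also meets $S$, and it avoids $s$ by (i). Hence $x$ blocks it.

Finally, in (iv), part (iii) shows that the unique element of $S-P(x,S)$ is in both $P(u,R)$ and $P(v,L)$. The result follows by (ii).
\end{proof}

A {\it sink} of a digraph is a strong component that no arc leaves. A strongly connected digraph with no directed cycle of length at least three is a {\it doubled tree}, that is, a tree in which each edge has been replaced by two opposite arcs.

\begin{lemma}
\label{minimal}
Suppose that $|X|\ge 2$ and that no non-empty proper subset of $X$ is stable. Then $N$ is obtained from $M$ by trimming a ring or a zipper.
\end{lemma}

\begin{proof}
The set $X$ is stable, so $B(S)\ne\emptyset$ for every host $S$. As the complement of a non-empty proper subset of $X$ is not stable, we have the following.

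\begin{sublemma}
\label{out}
If $\emptyset\ne K\subsetneqq X$, then some element of $X-K$ has a host $S$ with $B(S)\subseteq K$.
\end{sublemma}

In particular, each element of $X$ blocks some host. Thus Lemma~\ref{host}(iii) gives the next assertion.

\begin{sublemma}
\label{two}
If $x$ blocks a host of $z$, then $z$ blocks all but at most one of the hosts of $x$. Hence no element has three hosts whose sets of blocking elements are pairwise disjoint.
\end{sublemma}

Let $\Gamma$ be the digraph on $X$ that has an arc from $y$ to $x$ when $x$ has a host $S$ with $B(S)=\{y\}$. By \ref{out}, an arc leaves every vertex. We show first that

\begin{sublemma}
\label{ring}
if $\Gamma$ has a directed cycle of length at least three, then $N$ is obtained by trimming a ring.
\end{sublemma}

Let the vertices of the cycle be $c_0,\dots,c_{n-1}$, and let $S_i$ be a host of $c_i$ with $B(S_i)=\{c_{i-1}\}$. Write $P_i$ for $P(c_i,S_i)$. As $n\ge 3$, the element $c_i$ does not block $S_{i-1}$. By Lemma~\ref{host}(iii), $S_i$ meets $S_{i-1}$ in an element $b_{i-1}$ of $P_{i-1}$, we have $P_i=S_i-b_{i-1}$, and $c_i$ blocks every other host of $c_{i-1}$. Thus $\{c_0,\dots,c_{n-1}\}$ is stable, so it equals $X$.

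Write $P_i=\{a_i,b_i\}$. The triads $S_i$ are distinct, as their sets of blocking elements are. If $P_i$ meets $P_j$ with $i\ne j$, then $c_i$ blocks $S_j$ and $c_j$ blocks $S_i$, contradicting $n\ge 3$. Thus the triangles $\{a_i,b_i,c_i\}$ are disjoint. If $j\ne i$ and $S_i$ spans $c_j$, then $S_j$ avoids $S_i$, so $c_j\in\cl(E(N)-S_i)$. Hence the cocircuit complementary to this hyperplane is $S_i\cup c_{i-1}$ or $S_i\cup\{c_{i-1},c_i\}$. This proves \ref{ring}.

We may now assume that every strong component of $\Gamma$ is a doubled tree. By \ref{two}, each vertex has at most two in-neighbours. Hence each sink $K$ is a doubled path $(x_1,\dots,x_p)$ with $p\ge 2$. For $i<p$, choose hosts $R_i$ of $x_i$ and $L_{i+1}$ of $x_{i+1}$ with $B(R_i)=\{x_{i+1}\}$ and $B(L_{i+1})=\{x_i\}$. If $K=X$, we have a zipper with $h=k=1$. Thus we may assume that every sink is a proper subset of $X$.

\begin{sublemma}
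\label{cap}
Let $S$ be a host of an element $z$ of $X-K$ with $B(S)\subseteq K$. Then $B(S)=\{x_1,x_p\}$ and $p\le 3$. Moreover, $z$ blocks every host of $x_1$ other than $R_1$, and every host of $x_p$ other than $L_p$.
\end{sublemma}

As $K$ is a sink, $|B(S)|\ge 2$. For $1<i<p$, the element $z$ blocks neither $L_i$ nor $R_i$, so $x_i\notin B(S)$ by \ref{two}. Hence $B(S)=\{x_1,x_p\}$, and the last assertion also follows from \ref{two}. By Lemma~\ref{host}(iv), either $x_p$ blocks $R_1$, and $p=2$; or $R_1=L_p$, so $x_2=x_{p-1}$ and $p=3$. Thus \ref{cap} holds.

Partition $X$ into {\it cells}, namely the sinks of $\Gamma$ and the singletons outside them. Let $\Gamma'$ be the digraph on the cells that has an arc from $A$ to a different cell $A'$ when some element of $A'$ has a host $S$ with $B(S)\subseteq A$. By \ref{out}, an arc leaves every cell.

\begin{sublemma}
\label{leaf}
Let $K$ be a sink of $\Gamma$. If $\Gamma'$ has arcs from $A$ to $K$ and from $K$ to $A'$, then $A=A'$. Moreover, the element of $K$ that gives rise to the first arc is $x_1$ or $x_p$.
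\end{sublemma}

Let $S$ be a host of $x_i$ with $B(S)\subseteq A$. By \ref{two}, $i\in\{1,p\}$. Then \ref{cap} shows that an element of $A'$ blocks $S$. Hence $A=A'$, and \ref{leaf} holds.

Take a sink of $\Gamma'$, and let $Y$ be the union of its cells. By \ref{leaf}, a directed cycle of length at least three in this sink uses only singleton cells, and so is a cycle of $\Gamma$. Hence the sink is a doubled tree with at least two cells. Its non-singleton cells are leaves by \ref{leaf}, and its singleton cells have at most two neighbours by \ref{two}. It is therefore a doubled path.

List the elements of $Y$ along this path as $y_1,\dots,y_n$. Order each non-singleton end cell as its doubled path in $\Gamma$, with the element that receives the arc from the neighbouring cell placed next to that cell. Let $h$ and $k$ be the sizes of the first and last cells. By \ref{cap}, the arcs supply hosts $R_i$ and $L_i$ of $y_i$ that satisfy (a)--(c) in the definition of a zipper. It remains to show that $Y=X$.

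No arc of $\Gamma$ leaves $Y$, so $Y$ contains a sink of $\Gamma$. We may therefore assume that $h\ge 2$. Then $n\ge 3$ and $B(R_1)=\{y_2\}$. Suppose that $Y\ne X$. By \ref{out}, some $z$ in $X-Y$ has a host $S$ with $B(S)\subseteq Y$. The set $B(S)$ is not contained in a cell, and it avoids $y_2,\dots,y_{n-1}$ by \ref{two}. Hence $B(S)=\{y_1,y_n\}$. As $y_n$ does not block $R_1$, Lemma~\ref{host}(iv) gives $R_1=L_n$. Thus $B(L_n)=\{y_2\}$, so $n=3$ and $h=2$. But then $B(L_3)=\{y_1,y_2\}$; a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{span}]
Replace $N$ by a maximal \ifc\ proper restriction of $M$ whose ground set contains $E(N)$. By Lemma~\ref{stable}, no non-empty proper subset of $X=E(M)-E(N)$ is stable. Thus $|X|=1$, or Lemma~\ref{minimal} applies.
\end{proof}

We end this section by describing the shape of a zipper.

\begin{lemma}
\label{shape}
Suppose that $X$ is ordered as a zipper $(x_1,\dots,x_n)$ with $n\ge 4$. Whenever they are defined, $R_i\cap L_{i+1}$, $R_i\cap R_{i+1}$, and $L_i\cap L_{i+1}$ consist of single elements $s_i$, $r_i$, and $l_i$, respectively. The sets $(R_i-r_i)\cup x_i$, for $i\le n-2$, and $(L_i-l_{i-1})\cup x_i$, for $i\ge 3$, are triangles. Moreover, either
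\begin{itemize}
\item[(i)] $R_{i-1}=L_{i+1}$ for all $i$ in $\{2,\dots,n-1\}$; or
\item[(ii)] $R_i=\{r_{i-1},s_i,r_i\}$ and $L_i=\{l_{i-1},s_{i-1},l_i\}$ for all $i$ in $\{3,\dots,n-2\}$, while $R_1\ne L_3$ unless $h=3$, and $R_{n-2}\ne L_n$ unless $k=3$.
\end{itemize}
\end{lemma}

\begin{proof}
The first two assertions follow from Lemma~\ref{host}(iii). That lemma also shows that $P(x_i,R_i)$ contains $r_{i-1}$ and $s_i$, and that $P(x_i,L_i)$ contains $s_{i-1}$ and $l_i$.

Call $i$ {\it folded} if $R_{i-1}=L_{i+1}$. Suppose that $i$ is folded and $i\le n-2$. Then $r_{i-1}=s_i$, so $P(x_{i-1},R_{i-1})=L_{i+1}-s_i$. If $l_{i+1}\ne s_i$, then $x_{i-1}$ blocks $L_{i+2}$, so $(i,h)=(2,3)$. If $l_{i+1}=s_i$, then $P(x_i,R_i)$ meets $L_{i+2}$. As $x_i$ does not block $L_{i+2}$, it follows that $i+1$ is folded. By symmetry, if $i$ is folded and $i\ge 3$, then $i-1$ is folded or $(i,k)=(n-1,3)$.

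Thus either (i) holds, or $i$ is folded only when $(i,h)=(2,3)$ or $(i,k)=(n-1,3)$. In the latter case, take $i$ in $\{3,\dots,n-2\}$. If $r_{i-1}=s_i$, then $x_{i+1}$ blocks $R_{i-1}$, which is false. By symmetry, $s_{i-1}\ne l_i$. Hence (ii) holds.
\end{proof}

In (i), the elements $s_i$ are the rim edges, and the elements $x_i$ are alternate spokes, of a segment of a biwheel. For binary $M$, this is the open rotor chain of \cite{coVI}. In (ii), the elements $r_i$ and $l_i$ are the rails of a ladder, the elements $s_i$ are its rungs, and the elements $x_i$ are its diagonals. For binary $M$, this is a ladder structure of \cite{coVI} when $h,k\le 2$, and is an enhanced quartic ladder otherwise.

\section{Proof of the main theorem}
\label{pomt}

We begin with the deletion process described in Section~\ref{outline}.

\begin{lemma}
\label{cascade}
Let $M$ be an \ifc\ binary matroid with a quasi rotor and at least thirteen elements, and let $N$ be fan-free. Suppose that $N\preceq M\ba 3,6$ but that $N\not\preceq M\ba 3,6/e$ for each $e$ in $\{4,5,7\}$. Then $M$ has an \ifc\ proper spanning restriction with an $N$-minor.
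\end{lemma}

\begin{proof}
Call a set $X$ {\it good} if $M\ba X$ is \sfc\ with an $N$-minor, and each $x$ in $X$ is in a triangle $\{x,p_x,q_x\}$ of $M$ such that $\{p_x,q_x\}$ is contained in a triad of $M\ba X$ and neither $M\ba X/p_x$ nor $M\ba X/q_x$ has an $N$-minor.

By Lemma~\ref{bowtie}, $M\ba 6$ is \sfc, and it has the $4$-fan $(3,5,7,8)$. A triad of $M\ba 6$ containing $3$ would put $5$ or $7$ in a $2$-element cocycle of $M\ba 3,6$, contrary to the hypothesis. Thus, by Lemma~\ref{fanend}, $M\ba 3,6$ is \sfc. It has the triads $\{2,4,5\}$ and $\{5,7,8\}$, so $\{3,6\}$ is good.

Let $X$ be a maximal good set containing $\{3,6\}$, and let $H=M\ba X$. Then $H$ is spanning. Assume that $H$ is not \ifc. Then it has a $4$-fan $(x,p,q,d)$. Let $S=\{p,q,d\}$. As $M$ has no $4$-fan, it has a cocircuit $S\cup F$ with $\emptyset\ne F\subseteq X$. Take $y$ in $F$. By orthogonality, we may assume that $p_y\in S$ and $q_y\notin S$. We show next that

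\begin{sublemma}
\label{isd}
$p_y=d$.
\end{sublemma}

If not, we may assume that $p_y=p$. Let $S'$ be a triad of $H$ containing $\{p,q_y\}$. As $H$ is binary and cosimple, $S'\cap S=\{p\}$, so $x\in S'$ by orthogonality. Moreover, $q_y\ne x$, otherwise $y$ and $q$ are parallel. Hence $(q,p,x,q_y)$ is a $4$-fan of $H$. As $N\not\preceq H/q_y$, Lemma~\ref{fanminor} gives $N\preceq H\ba q$. But $\{p,d\}$ is a cocycle of $H\ba q$, so $N\preceq H/p$. This contradiction proves \ref{isd}.

Thus $N\not\preceq H/d$, so $N\preceq H\ba x$ by Lemma~\ref{fanminor}. Now $H\ba x/p\cong H\ba q/p\cong H\ba q/d$. Hence $H\ba x/p$ and, by symmetry, $H\ba x/q$ have no $N$-minor. A triad of $H$ containing $x$ would put $p$ or $q$ in a $2$-element cocycle of $H\ba x$, so there is no such triad. By Lemma~\ref{fanend}, $H\ba x$ is \sfc, and every triad of $H$ is a triad of $H\ba x$. Therefore $X\cup x$ is good; a contradiction.
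\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that the theorem fails. By Lemma~\ref{bowtie}, $M$ has a quasi rotor with $\{y_0,z_0\}=\{2,3\}$ and $z_1=6$.

\setcounter{theorem}{2}
\setcounter{sublemma}{0}

\begin{sublemma}
\label{no5}
$N\not\preceq M/5$.
\end{sublemma}

Suppose that $N\preceq M/5$. Then $N\preceq M\ba 3,4/5$, and
$$M\ba 3,4/5\cong M\ba 3,4/2\cong M\ba 1,4/2.$$
Hence $N\preceq M\ba 1/2$ and, by symmetry, $N\preceq M\ba 9/8$. As (i) fails, Lemma~\ref{oneside} gives a triangle $\{2,4,e\}$, and Theorem~\ref{rotor} shows that $M\ba 3,4/5$ is \ifc. Now $\{e,2,4,5,6\}$ is $3$-separating in $M\ba 3$, and $\{7,3,5,4,6\}$ is $3$-separating in $M\ba 2$. Thus (iii) holds. This contradiction proves \ref{no5}.

\begin{sublemma}
\label{no7}
$N\not\preceq M/7$.
\end{sublemma}

Here we follow the proof of \cite[Lemma~4.5]{coVI}. If $N\preceq M/7$, then $N$ is isomorphic to a minor of $M\ba 5,8/7\cong M\ba 5,8/6\cong M\ba 4,8/6$. Apply Lemma~\ref{fanminor} to the elements $7,5,3,2$ of $M\ba 4,8$. This gives $N\preceq M\ba 7,8$ or $N\preceq M\ba 4/2$, and the latter implies that $N\preceq M\ba 3,4$. Each of $M\ba 7,8$ and $M\ba 3,4$ has $5$ in a $2$-element cocycle, contradicting \ref{no5}. Thus \ref{no7} holds.

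\begin{sublemma}
\label{no4}
$N\preceq M\ba 3,6$ but $N\not\preceq M\ba 3,6/4$.
\end{sublemma}

If $N\not\preceq M\ba 3,6$, then Lemma~\ref{fanminor} gives $N\preceq M\ba 6/8$. Hence $N\preceq M\ba 6,7/8\cong M\ba 6,7/5$, contradicting \ref{no5}. Next suppose that $N\preceq M\ba 3,6/4$. We have
$$M\ba 3,6/4\cong M\ba 3,5/4\cong M\ba 3,5/2\cong M\ba 1,5/2.$$
As (i) fails, Lemma~\ref{oneside} gives a triangle containing $\{2,4\}$. Then $2$ is in a parallel pair of $M\ba 3/4$, so $N\preceq M\ba 2,3/4\cong M\ba 2,3/5$. This contradiction proves \ref{no4}.

By Lemma~\ref{cascade}, $M$ has an \ifc\ proper spanning restriction $H$ with an $N$-minor. The set $E(M)-(D_0\cup D_1)$ has at least six elements and has rank at most $r(M)-2$, so $r(H)=r(M)\ge 5$. A cosimple binary matroid of corank at most three has rank at most four. Hence $|E(H)|\ge 9$. Applying Theorem~\ref{span} to $M$ and $H$, we obtain (i) or (ii); a contradiction.
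\end{proof}

We now show that the contraction in (i) is needed, even under the hypotheses of Theorem~\ref{old}. Let $K$ be a $12$-vertex complete graph with distinct vertices $p,q,w_1,w_2,w_3,w_4$. Form $G$ by adding a path $v_0v_1v_2v_3$, joining each $v_i$ to $p$, joining $v_1$ and $v_2$ to $q$, joining $v_0$ to $w_1$ and $w_2$, and joining $v_3$ to $w_3$ and $w_4$. Let $H$ be the simplification of $G/v_1v_2$. Both graphs are $4$-connected, and the hypotheses of Theorem~\ref{old} hold for $M(G)$ and $M(H)$ with $z_0=v_1p$ and $z_1=v_2q$.

An $H$-minor of $G$ arises by contracting one edge and deleting two. The contracted edge is not in $K$, as that would create too many parallel edges. In $H$, the vertices of small degree form a path in which adjacent vertices have just one common neighbour in $K$. This forces the contracted edge to be on the path $v_0v_1v_2v_3$, so the deleted edges join this path to $K$. Deleting one or two such edges from $G$ leaves a vertex of degree two or a cubic vertex in a triangle. Also, every edge of $G$ is in a triangle. Hence neither a single removal nor a trimming gives an \ifc\ matroid with an $M(H)$-minor.

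To see that (iii) is needed, let $M$ and $N$ be the cycle matroids of the biwheels with $n$ and $n-1$ rim vertices, where $n\ge 7$. The hypotheses of Theorem~\ref{main} hold with $z_1$ a spoke, and $r^*(M)-r^*(N)=2$. Deleting one or two edges again leaves a vertex of degree two or a cubic vertex in a triangle. Every edge is in two triangles, so $M\ba e/f$ is never simple. Thus (i) and (ii) fail.

\section{When the field is larger}
\label{fields}

In this section, we prove Theorem~\ref{counter}. The matroid $M$ will contain a ring in which all but one of the cocircuits have five elements, along with $g$ bowties that join distant triangles of the ring.

Fix $\alpha$ in $\mathbb F-\{0,-1\}$. Let $m=8g$, and read subscripts modulo $m$. Put $\alpha_2=-1$, and put $\alpha_i=\alpha$ for $i\ne 2$. Let $J$ be the disjoint union of the sets $T_i=\{a_i,b_i,c_i\}$ for $i$ in $\mathbb Z_m$. Partition the multiples of four in $\mathbb Z_m$ into $g$ pairs, called {\it chords}, and call the other members of $\mathbb Z_m$ {\it plain}. Let $\Delta$ be the graph consisting of the cycle on $\mathbb Z_m$ and the chords. To the edge $\{i-1,i\}$ and the chord $\{u,v\}$, assign the following vectors of $\mathbb F^J$:
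\begin{align*}
\rho_i&=a_i+\alpha_ib_i-(1+\alpha_i)c_i-\alpha_{i-1}(b_{i-1}-c_{i-1}),\\
\sigma_{uv}&=a_u-c_u+a_v-c_v.
\end{align*}
At each vertex $i$, the restrictions to $T_i$ of the incident edge vectors are pairwise linearly independent and have coordinate sum zero. Hence the edge vectors are linearly independent. A {\it word} is a linear combination of them, and it {\it uses} the edges with non-zero coefficients. On $T_i$, a word is zero or has at least two non-zero entries. It is non-zero there if it uses exactly one or two of the edges at $i$.

Let $V_0$ be the quotient of $\mathbb F^J$ by the span of the vectors $a_i+b_i+c_i$. The words are linear functionals on $V_0$; let $W_0$ be their common kernel. Take $n\ge\max\{4,4\dim W_0\}$. Represent $M(K_{n,n})$ in the usual way by a set $\Omega$ that spans the space $W$ of vectors in $\mathbb F^{2n}$ with coordinate sum zero. Identify $W_0$ with a subspace of $W$ that has a basis whose members have disjoint supports of size eight. Glue $V_0$ and $W$ along $W_0$, and let $M$ be the matroid represented by $J\cup\Omega$. Then
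\begin{itemize}
\item[(M1)] $M|J$ is the direct sum of the triangles $T_i$, and $M|\Omega$ is $4$-connected;
\item[(M2)] the functionals that vanish on $\Omega$ are the words, and every other functional is non-zero on at least four elements of $\Omega$; and
\item[(M3)] no circuit of $M$ has exactly one, two, or three elements in $\Omega$.
\end{itemize}
Here (M3) holds because a non-zero combination of three elements of $\Omega$ has at most six non-zero coordinates, and so is not in $W_0$.

Let $X=\{c_i:i\in\mathbb Z_m\}$. Choose one end $v$ of each chord, and let $Y$ consist of the corresponding elements $a_v$. Define $N=M\ba X/Y$. The set $X$ is coindependent, and the vectors $\sigma_{uv}$ show that $Y$ is independent in $M/\Omega$. Hence $N|\Omega=M|\Omega$, and Theorem~\ref{counter}(iii) holds. By (M1) and (M3), every circuit of $N$ has at least four elements.

\begin{lemma}
\label{conn}
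Both $M$ and $N$ are \ifc, $N$ has at least $m$ triads, and Theorem~\ref{counter}(i) holds.
\end{lemma}

\begin{proof}
Let $H$ be $M$ or $N$. As $H|\Omega$ is $4$-connected, each $3$-separating partition of $H$ has a side $Z$ with $|Z\cap\Omega|\le 2$. For every such set $Z$, the set $\Omega-Z$ spans $\Omega$, so (M3) gives
\begin{equation}
\label{split}
\lambda_H(Z)=\lambda_H(Z\cap J)+|Z\cap\Omega|.
\end{equation}
To prove that $H$ is \ifc, it therefore suffices to show that each subset $Z$ of $J\cap E(H)$ has $\lambda_H(Z)\ge\min\{|Z|,2\}$, and has $\lambda_H(Z)\ge 3$ when $|Z|\ge 4$.

First let $H=M$. By (M2), $\lambda(Z)=r(Z)-d$, where $d$ is the dimension of the space of words supported in $Z$. Let $A$ be the set of edges used by these words, and let $U$ be the set of ends of these edges. We show that

\begin{sublemma}
\label{bound}
$\lambda(Z)\ge 2|U|-|A|+\sum_{i\notin U}\min\{|Z\cap T_i|,2\}$. Moreover, $2|U|-|A|$ is three when $|A|=1$ and is at least four when $|A|\ge 2$.
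\end{sublemma}

Suppose that exactly $j$ vertices $i$ of $U$ have $|Z\cap T_i|\le 1$. All words supported in $Z$ vanish on such a triangle $T_i$. Thus $i$ meets three edges of $A$, and the coefficient of the chord at $i$ determines those of $\rho_i$ and $\rho_{i+1}$. Hence $d\le|A|-2j$. As $r(Z)=\sum_i\min\{|Z\cap T_i|,2\}$, the inequality follows.

Now $2|U|-|A|=\sum_{i\in U}(2-\frac12\deg_A i)$. The second assertion is clear if all degrees are at most two. If $u$ has degree three, then the two ends of its chord together contribute at least $1$, and each of $\{u+1,u+2\}$ and $\{u-1,u-2\}$ contributes at least $\frac32$. Thus \ref{bound} holds. It follows that $M$ is \ifc.

Next let $H=N$. The set $J\cap E(N)$ is independent in $N$, so $\lambda_N(Z)=r_N^*(Z)$. The words vanishing on $Y$ are spanned by the vectors $\rho_i$ with $a_i\notin Y$ and the vectors $\rho_v-\sigma_{uv}$ with $a_v\in Y$. On $J\cap E(N)$, these are
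$$a_i+\alpha_ib_i-\alpha_{i-1}b_{i-1}\quad\text{and}\quad -a_u+\alpha_vb_v-\alpha_{v-1}b_{v-1}.$$
Let $G$ be obtained from $\Delta$ by adding a vertex adjacent to all plain vertices. After rescaling coordinates, the displayed vectors are the rows, indexed by $\mathbb Z_m$, of a signed incidence matrix of $G$. Hence $N^*|(J\cap E(N))=M^*(G)$. As $G$ is $3$-edge-connected, this matroid is simple and binary, so the required bounds hold. The $m$ cubic vertices of $G$ give $m$ triads of $N$.

By \ref{bound}, the only words supported on $T_{i-1}\cup T_i$ are the multiples of $\rho_i$, so the support of $\rho_i$ is a cocircuit. Thus $(T_1,T_2,\{b_1,c_1,a_2,b_2\})$ is a bowtie, and $N\preceq M\ba c_1,c_2$. In $M\ba c_2$, the set $T_3\cup b_2$ is a $4$-cocircuit containing a triangle. It is $3$-separating but is not a fan, so $M\ba c_2$ is not \ffsc.

By Lemma~\ref{tri}, $M\ba c_1$ is \thc. Take a $3$-separation of it whose sides have at least four elements, and let $Z$ be the side with $|Z\cap\Omega|\le 2$. Then $c_1\notin\cl(Z)$ and $\lambda_M(Z\cup c_1)\le 3$. As $|Z\cup c_1|\ge 5$, it follows from \eqref{split} and \ref{bound} that $Z\cup c_1$ contains the support of an edge vector and is contained in the two triangles at the ends of that edge. Since $T_1\not\subseteq Z\cup c_1$, this vector is $\rho_2$. Hence $Z$ is the $4$-fan $T_2\cup b_1$, so $M\ba c_1$ is \ffsc.
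\end{proof}

The next lemma completes the proof of Theorem~\ref{counter}.

\begin{lemma}
\label{rigid}
Every \ifc\ proper minor $M'$ of $M$ with an $N$-minor is isomorphic to $N$.
\end{lemma}

\begin{proof}
Write $M'=M/C'\ba D'$ and $N'=M/C\ba D\cong N$, where $C'\subseteq C$ and $D'\subseteq D$, the set $C$ is independent, and $D$ is coindependent. Then $|C|=g$ and $|D|=m$.

As $N'$ has no circuit with at most three elements, $D$ meets every $T_i$. Thus $D$ consists of one element $d_i$ from each $T_i$. Every element of $\Omega$ is in a $4$-circuit of $M|\Omega$, so the same reasoning gives $C\subseteq J$. When $d_i\ne a_i$, let $e_i$ be the element of $\{b_i,c_i\}-d_i$.

The {\it weight} of a word at $i$ is its number of non-zero entries in $T_i-d_i$. By (M2), each triad of $N'$ is the support in $J-D$ of a word of total weight three. Say that a word has {\it type $i$} if $d_{i-1}\ne a_{i-1}$ and the word is a non-zero multiple of $\rho_i+t\sigma$. Here $\sigma$ is the vector of the chord at $i$, and $t=0$ if $i$ is plain.

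\begin{sublemma}
\label{types}
A word of total weight three is a multiple of some $\sigma_{uv}$; or has type $i$ for some $i$; or is a combination of $\rho_1$ and $\rho_2$, where $d_2\ne c_2$. In the last case, if it uses $\rho_1$, then $d_0\ne a_0$.
\end{sublemma}

If the word uses only chords, it uses just one, as each contributes at least two. Otherwise, consider the edges of the cycle on $\mathbb Z_m$ that it uses. It has positive weight at every plain vertex meeting these edges, so they form disjoint paths. It also has positive weight at both ends of each path. Hence there is one path, with vertices $s,s+1,\dots,s+k$, say. Moreover, $k\le 3$, and each chord that is used has exactly one end on the path.

Credit each vertex of the path with its own weight and with the weight at the other end of its chord, if it has one. Every vertex receives at least one. The last vertex receives at least two, unless it is the vertex $2$ and $d_2\ne c_2$. If the first vertex receives exactly one, then no chord at $s$ is used and $d_s\ne a_s$. Thus either $k=1$ and the word has type $s+1$; or $d_2\ne c_2$ and the path is $(1,2)$ or $(0,1,2)$, with $d_0\ne a_0$ in the latter case. This proves \ref{types}.

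Recall that no two triads of $N'$ share two elements. For a plain vertex $i$, there is at most one triad of type $i$. For a chord $\{u,v\}$, let $Q=(T_u\cup T_v)-D$. Say that a triad of $N'$ {\it belongs} to this chord if it has type $u$, has type $v$, or is the support of $\sigma_{uv}$.

\begin{sublemma}
\label{chord}
At most two triads belong to $\{u,v\}$. If two do, then $|Q\cap C|\le 1$. If, in addition, $|Q\cap C|=1$, then these triads have types $u$ and $v$, and one of them has $t\ne 0$.
\end{sublemma}

A triad of type $v$ consists of $e_{v-1}$ and two elements of $Q$. If it has $t\ne 0$, then $\sigma_{uv}$ has weight one at $u$. In that case, the supports in $J-D$ of $\rho_v$ and $\sigma_{uv}$ together form a $4$-element set $Z_v\subseteq Q\cup e_{v-1}$. Hence there is at most one triad of type $v$, and likewise at most one of type $u$.

Suppose that $\sigma_{uv}$ gives a triad, having weight two at $u$, say. A triad of type $u$ would share two elements with it, so there is none. A triad of type $v$ has $t=0$, so it and the support of $\sigma_{uv}$ cover $Q$. Triads of types $u$ and $v$ that both have $t=0$ also cover $Q$. Finally, any two triads belonging to the chord cover at least three elements of $Q$. Thus \ref{chord} holds.

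\begin{sublemma}
\label{d2}
$d_2=c_2$.
\end{sublemma}

Suppose not. If two triads of $N'$ arise from combinations of $\rho_1$ and $\rho_2$, then one of them uses $\rho_1$, so $d_0\ne a_0$. Both then lie in a set with one element of $T_0$, two of $T_1$, and one of $T_2$, which is impossible. Thus, by \ref{types} and \ref{chord}, $N'$ has at most $1+(6g-2)+2g=m-1$ triads. This contradicts Lemma~\ref{conn}, so \ref{d2} holds.

As $N'$ has at least $m=6g+2g$ triads, it has a triad of type $i$ for each plain $i$, and two triads belong to each chord. For plain $i$, the triad of type $i$ contains $T_i-d_i$, so $C$ avoids $T_i$. Since $|C|=g$, it follows from \ref{chord} that $|Q\cap C|=1$ for every chord. Hence $N'$ has a triad of every type. In particular, $d_i\ne a_i$ and $e_i\in E(N')$ for all $i$.

We can now identify $M'$. If $C'$ meets $T_i$, then $d_i\in D'$, as $M'$ is simple. Hence $D'\ne\emptyset$. Suppose that $d_{i-1}\in D'$ but $d_i\notin D'$. Then $T_i\cup e_{i-1}$ is a $4$-element subset of $E(M')$. It contains a circuit, and $\rho_i$ shows that it contains a cocircuit. This contradicts the internal $4$-connectivity of $M'$. Thus $D'=D$.

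Finally, take a chord $\{u,v\}$. By \ref{chord}, we may assume that its triad of type $v$ has $t\ne 0$. If $C'$ avoids $Q$, then $Z_v$ is a $4$-element set of corank at most two in $M'$; a contradiction. Thus $C'$ meets $Q$ for every chord, so $C'=C$ and $M'=N'$.
\end{proof}

\end{document}
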